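\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Perm}{Perm}
\newcommand{\0}{\widehat{0}}
\newcommand{\1}{\widehat{1}}

\begin{document}

\title[Intervals and Tchebyshev triangulations]{A short proof that the
poset of intervals induces a Tchebyshev triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hetyei's theorem that subdividing all edges of
the order complex of a finite poset, larger intervals first, produces
the order complex of its poset of intervals. Only the first subdivision
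has to be computed, and its result is a cone. The same argument yields
the graded variant of the theorem, from which we recover the type $B$
Coxeter complex as a Tchebyshev triangulation of the suspended type $A$
Coxeter complex.
\end{abstract}
\maketitle

\section*{Introduction}

A {\em Tchebyshev triangulation} of a simplicial complex is the result of
performing a stellar subdivision at each of its edges, one after the
other. These triangulations were introduced by Hetyei~\cite{Hetyei-tt}
and generalized by Hetyei and Nevo~\cite{Hetyei-Nevo}. They owe their
name to the Tchebyshev polynomials, which express their face numbers.
Another triangulation with one new vertex on each edge goes back to
Walker~\cite[Theorem 4.1]{Walker}, who showed geometrically that the
order complex of the poset $I(P)$ of intervals of a poset $P$ subdivides
the order complex of $P$. Hetyei~\cite[Theorem 2.2]{Hetyei-B} identified
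Walker's subdivision as a Tchebyshev triangulation, and used this to
pass from the type $A$ to the type $B$ Coxeter complex.

The proof in~\cite{Hetyei-B} follows the subdivision process from start
to finish. It rests on a stronger assertion, to be verified anew after
each step: every intermediate complex is a flag complex, with minimal
nonfaces of three specified kinds. Bj\"orner, Paffenholz, Sj\"ostrand and
Ziegler~\cite[Theorem 2.2]{BPSZ} had proved a related theorem on Bier
posets along similar lines, by listing the faces of the intermediate
complexes.

In this note we show that no such assertion is needed: the theorem may
serve as its own induction hypothesis. Induction on the size of $P$
takes care of all proper intervals at once. If $P$ itself is an
interval, then what remains, on both sides of the desired equation, is
to take a cone. Our model is the classical construction of the
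barycentric subdivision by stellar subdivisions in decreasing order of
dimension, recalled for instance in~\cite[Section 2]{Lutz-Nevo}. The
device of performing the first subdivision and treating the resulting
pieces by induction was used by Hetyei and
Nevo~\cite[proof of Theorem 3.4]{Hetyei-Nevo} to count the faces of a
subdivided simplex. Our contribution is to take the intervals of $P$ as
the pieces.

Section~\ref{sec:prelim} collects the definitions. In
Section~\ref{sec:main} we prove the theorem and read off its graded
variant. Section~\ref{sec:typeb} contains the application to the type
$B$ permutohedron. In the concluding remarks we observe that Hetyei's
condition on the order of the edges is also necessary.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Order complexes and intervals}

All posets and simplicial complexes are finite, and the empty set is a
face of every complex. The faces of the {\em order complex}
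$\triangle(P)$ are the chains of the poset $P$. We write $I(P)$ for the
set of all {\em intervals} $[u,v]=\{z\in P : u\leq z\leq v\}$, where
$u\leq v$, ordered by inclusion. For an interval $J$ of $P$, the poset
$I(J)$ consists of the intervals of $P$ contained in $J$.

\subsection{Stellar subdivisions and Tchebyshev triangulations}

The {\em cone} $\cone_z(\triangle)$ over a complex $\triangle$, with a
new vertex $z$ as its apex, has the faces $\sigma$ and $\sigma\cup\{z\}$
for $\sigma\in\triangle$. The {\em stellar subdivision} of $\triangle$ at
a two-element set $e$, with a new vertex $w$ as the {\em midpoint} of
$e$, is
\begin{equation}
\label{eq:sd}
\sd_e(\triangle)=\{\sigma : e\not\subseteq\sigma,\ \sigma\in\triangle\}
\cup
\{\sigma\cup\{w\} : e\not\subseteq\sigma,\ \sigma\cup e\in\triangle\}.
\end{equation}
This is the usual operation if $e$ is an edge of $\triangle$, and it
leaves $\triangle$ unchanged otherwise. It commutes with unions, and
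with cones whose apex $z$ is not in $e\cup\{w\}$:
\begin{align}
\label{eq:union}
\sd_e(\triangle\cup\triangle')&=\sd_e(\triangle)\cup\sd_e(\triangle'),\\
\label{eq:cone}
\sd_e(\cone_z(\triangle))&=\cone_z(\sd_e(\triangle)).
\end{align}
Indeed, each face in~\eqref{eq:sd} arises from a single face, $\sigma$ or
$\sigma\cup e$, of the given complex, whence~\eqref{eq:union}. For a cone
with apex $z$, the conditions in~\eqref{eq:sd} do not depend on whether
$z$ belongs to $\sigma$, whence~\eqref{eq:cone}.

\begin{definition}
Let $e_1,\ldots,e_m$ be a numbering of the edges of $\triangle$, give each
edge its own midpoint, and set $T=\sd_{e_m}\circ\cdots\circ\sd_{e_1}$.
The complex $T(\triangle)$ is the {\em Tchebyshev triangulation} of
$\triangle$ for this numbering.
\end{definition}

We also apply $T$ to subcomplexes $\Gamma$ of $\triangle$. No step
creates an edge between original vertices, so the steps with
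$e_i\notin\Gamma$ do nothing. Thus $T(\Gamma)$ is the Tchebyshev
triangulation of $\Gamma$ for the induced numbering.

\section{The poset of intervals as an iterated edge subdivision}
\label{sec:main}

We label each vertex $u$ of $\triangle(P)$ by the interval $[u,u]$, and
the midpoint of each edge $\{u,v\}$, where $u<v$, by the interval
$[u,v]$. With these labels, \cite[Theorem 2.2]{Hetyei-B} reads as
follows.

\begin{theorem}[Hetyei]
\label{thm:main}
Let $P$ be any finite poset. Number the edges of $\triangle(P)$ in any
way such that $\{u,v\}$ precedes $\{x,y\}$ whenever
$[u,v]\supsetneq[x,y]$. Then
$$
T(\triangle(P))=\triangle(I(P)).
$$
\end{theorem}
\begin{proof}
We use induction on $|P|$, the case $|P|\leq 1$ being trivial. Let $J$
range over the intervals of $P$ different from $P$, and set
$\Gamma=\bigcup_J\triangle(J)$. The condition on the numbering is
inherited by each $J$, so~\eqref{eq:union} and the induction hypothesis
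give
\begin{equation}
\label{eq:proper}
T(\Gamma)=\bigcup_J\triangle(I(J))=\triangle(I(P)-\{P\}).
\end{equation}
The second equality holds because every nonempty chain of intervals has
a largest member.

A nonempty chain of $P$ lies in the interval between its two ends. Hence,
if $P$ is not an interval, then $\Gamma=\triangle(P)$
and~\eqref{eq:proper} is our statement.

If $P=[u,v]$, then $e_1=\{u,v\}$, its midpoint is labeled $P$, and
$\Gamma$ consists of the chains not containing $e_1$. Since $u$ and $v$
may be added to any chain, \eqref{eq:sd} shows that the first subdivision
turns $\triangle(P)$ into $\cone_P(\Gamma)$, while it leaves $\Gamma$
unchanged. Applying~\eqref{eq:cone} to the remaining subdivisions, we get
\[
T(\triangle(P))=\cone_P(T(\Gamma))
=\cone_P(\triangle(I(P)-\{P\}))=\triangle(I(P)),
\]
as $P$ is the maximum element of $I(P)$.
\end{proof}

\begin{remark}
Placing each new vertex at the geometric midpoint of its edge makes every
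step a geometric subdivision. For finite posets, Walker's result is
therefore a consequence of the proof above, which does not use it.
\end{remark}

The {\em suspension} of $\triangle$ is
$\cone_z(\triangle)\cup\cone_{z'}(\triangle)$, where $z$ and $z'$ are two
new vertices. For graded posets the next statement
is~\cite[Proposition 2.7]{Hetyei-B}.

\begin{corollary}
\label{cor:graded}
If $P$ has a minimum $\0$ and a maximum $\1\neq\0$, then
$\triangle(I(P)-\{P\})$ is a Tchebyshev triangulation of the suspension
of $\triangle(P-\{\0,\1\})$.
\end{corollary}
\begin{proof}
This is~\eqref{eq:proper}: the complex $\Gamma$ of chains not containing
both $\0$ and $\1$ is the suspension in question.
\end{proof}

\section{The type $B$ Coxeter complex as an iterated edge subdivision}
\label{sec:typeb}

Let $n\geq 1$, and let $Q$ be the Boolean algebra of all subsets of
$[1,n]=\{1,\ldots,n\}$. The {\em type $A$ Coxeter complex} is
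$\triangle(Q-\{\emptyset,[1,n]\})$. The {\em type $B$ permutohedron}
$\Perm(B_n)$ is the convex hull of the points
\begin{equation}
\label{eq:vertex}
p=\sum_{k=1}^n (n+1-k)\,\varepsilon_k b_{\pi(k)},
\end{equation}
where $b_1,\ldots,b_n$ is the standard basis of ${\mathbb R}^n$, $\pi$ is
a permutation of $[1,n]$, and each $\varepsilon_k$ is $\pm1$. The boundary
complex of its dual is the {\em type $B$ Coxeter complex}. The following
description of this complex is~\cite[Proposition 3.2]{Hetyei-B}. For
completeness we derive it from the standard computation of the type $B$
chambers.

\begin{proposition}
\label{prop:typeb}
The dual of $\Perm(B_n)$ is simplicial, and its boundary complex is
isomorphic to $\triangle(I(Q)-\{Q\})$.
\end{proposition}
\begin{proof}
By the definition of the dual polytope, its facet corresponding to a
vertex $p$ spans the cone of those $y\in{\mathbb R}^n$ for which
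$\langle y,\cdot\rangle$ attains its maximum on $\Perm(B_n)$ at $p$. By
the rearrangement inequality, the maximum is attained at the
point~\eqref{eq:vertex} exactly when
$$
\varepsilon_1y_{\pi(1)}\geq\cdots\geq\varepsilon_ny_{\pi(n)}\geq0.
$$
This cone is generated by the $n$ linearly independent vectors
$s_k=\sum_{j\leq k}\varepsilon_jb_{\pi(j)}$. Hence every
point~\eqref{eq:vertex} is a vertex, and the dual is simplicial. The
vertices of the dual correspond to the nonzero elements of
$\{-1,0,1\}^n$, and its facets to the sequences $s_1,\ldots,s_n$ obtained
from the zero vector by changing one zero at a time to $\pm1$.

Encode an interval $[X,Y]$ of $Q$ by the vector whose coordinates are $1$
on $X$, $0$ on $Y-X$, and $-1$ outside $Y$. This is a bijection from
$I(Q)$ to $\{-1,0,1\}^n$ sending $Q$ to the zero vector. The intervals
covered by $[X,Y]$ are $[X\cup\{i\},Y]$ and $[X,Y-\{i\}]$ for $i\in Y-X$,
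and passing to one of them changes one zero to $\pm1$. The facets thus
correspond to the maximal chains of $I(Q)-\{Q\}$.
\end{proof}

Applying Corollary~\ref{cor:graded} to $Q$, we arrive
at~\cite[Corollary 3.3]{Hetyei-B}.

\begin{corollary}[Hetyei]
The type $B$ Coxeter complex is isomorphic to a Tchebyshev triangulation
of the suspension of the type $A$ Coxeter complex.
\end{corollary}

Note that the suspension is taken before the edges are subdivided. For
$n=2$, two points are suspended to a square, which is then subdivided
into an octagon.

\section{Concluding remarks}

The condition on the numbering served only to tell us which edge of an
interval comes first. It is also necessary. Suppose that some numbering
gives $T(\triangle(P))=\triangle(I(P))$ with our labels. Take $u<v$, and
let $\{x,y\}$, where $x<y$, be the first edge of $\triangle([u,v])$. The
chains $\{u,x,y\}$ and $\{x,y,v\}$ are still faces when this edge is
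subdivided, so by~\eqref{eq:sd} its midpoint $[x,y]$ gets joined to both
$u$ and $v$. These two edges survive, since a face is only ever removed
if it contains two original vertices. They are therefore chains of
$I(P)$, which forces $u,v\in[x,y]$, that is, $\{x,y\}=\{u,v\}$. The
numberings allowed in Theorem~\ref{thm:main} are thus precisely those for
which its conclusion holds.

\begin{thebibliography}{9}

\bibitem{BPSZ}
A.\ Bj\"orner, A.\ Paffenholz, J.\ Sj\"ostrand and G.\ M.\ Ziegler,
Bier spheres and posets,
{\it Discrete Comput.\ Geom.} {\bf 34} (2005), 71--86.

\bibitem{Hetyei-tt}
G.\ Hetyei,
Tchebyshev triangulations of stable simplicial complexes,
{\it J.\ Combin.\ Theory Ser.\ A} {\bf 115} (2008), 569--592.

\bibitem{Hetyei-B}
G.\ Hetyei,
The type $B$ permutohedron and the poset of intervals as a Tchebyshev
transform, arXiv:2007.07362 [math.CO] (2020).

\bibitem{Hetyei-Nevo}
G.\ Hetyei and E.\ Nevo,
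Generalized Tchebyshev triangulations,
{\it J.\ Combin.\ Theory Ser.\ A} {\bf 137} (2016), 88--125.

\bibitem{Lutz-Nevo}
F.\ H.\ Lutz and E.\ Nevo,
Stellar theory for flag complexes, arXiv:1302.5197 (2013).

\bibitem{Walker}
J.\ W.\ Walker,
Canonical homeomorphisms of posets,
{\it European J.\ Combin.} {\bf 9} (1988), 97--107.

\end{thebibliography}

\end{document}
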